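\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\title[Undecidability of expansiveness and invertibility]
{Expansiveness of algebraic actions and invertibility of convolution
operators: undecidability by linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{expansive algebraic actions, convolution operators,
undecidability, linearization, tensor products of random matrices}
\subjclass{43A20 (Primary), 03D35, 37B05, 46L54 (Secondary)}

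\begin{document}

\begin{abstract}
We show that no algorithm decides whether an element of the integral group
ring $\Z\Gamma$ is invertible in $\ell^1(\Gamma)$, as soon as $\Gamma$
contains a free semigroup on two generators. Equivalently, expansiveness of
principal algebraic actions of $\Gamma$ is undecidable. This holds even for
elements supported in one fixed finite set. It answers a question of Lind
and Schmidt for all finitely generated linear or elementary amenable groups
which are not virtually nilpotent. The same construction shows that
invertibility is undecidable on $\ell^p(\F_2)$ for every rational $p\ge1$
with odd numerator, and in the reduced $C^*$-algebra of $\F_2\times\F_2$.
By Hermitian reduction it follows that one cannot decide whether the
limiting norm of a polynomial in the tensor GUE model equals a given
integer. The proof combines linearization with an inclusion--exclusion
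formula for the $\ell^p$-norms of certain rational series.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Invertibility of convolution operators}
One of the first things to ask about a finitely supported function $f$ on a
group $\Gamma$ is whether convolution by $f$ can be inverted. For
$\Gamma=\Z^d$, Wiener's lemma says that $f$ is invertible in
$\ell^1(\Gamma)$ exactly when its Fourier transform has no zero on the
torus. If $f$ has integer coefficients, this can be checked by Tarski's
decision procedure. We are interested in what remains of such a procedure
for non-commutative groups.

There is a trivial obstruction: $1+g$ is invertible exactly when $g$ has
finite odd order, so one has to be able to recognize such elements. For the
familiar groups, such as free or polycyclic groups, this obstruction is
absent and the difficulty is analytic.

\subsection{Expansive actions. The question of Lind and Schmidt}
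Let $\Gamma$ be countable and $f\in\Z\Gamma$. The group $\Gamma$ acts by
automorphisms on the compact dual group of $\Z\Gamma/\Z\Gamma f$. This is
the \emph{principal algebraic action} defined by $f$. It is called
\emph{expansive} if some neighborhood of zero contains no orbit other than
$\{0\}$. Deninger and Schmidt \cite{DS} proved that the action is expansive
if and only if $f$ is invertible in $\ell^1(\Gamma)$; see also
\cite[Theorem 2.1]{GSV}.

Lind and Schmidt \cite[Section 5]{LS} raised the question whether
expansiveness is decidable for groups other than $\Z^d$, and singled out
the discrete Heisenberg group as a first case. Criteria for that group were
developed in \cite{GSV,LS}. We give a negative answer for every group which
contains a free semigroup on two generators. The Heisenberg group is not
among these.

\subsection{The regular representation. Tensor products of random matrices}
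The same question can be asked on Hilbert space. For the free group $\F_2$
the answer is positive. Fritz, Netzer and Thom \cite{FNT} gave an algorithm
for invertibility in the full $C^*$-algebra, and in the reduced
$C^*$-algebra Lehner's formula \cite{Lehner} turns the computation of norms
into a semialgebraic problem in finitely many variables.

For $\F_2\times\F_2$ the reduced norm can still be approximated to any
accuracy, thanks to the rapid decay property; see \cite{Goldbring}. We will
see that it cannot be compared exactly with an integer. The same holds for
two commuting free semicircular families, which describe the limiting
spectra of tensor products of GUE matrices \cite{BC}. Thus these models have
no effective semialgebraic analogue of Lehner's formula.

Two related undecidability theorems should be mentioned. Grabowski
\cite{Grabowski} treated zero divisors and $\ell^2$-kernels over
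$(\Z/2\wr\Z)^4$, using the torsion of this group. Mehta, Slofstra and Zhao
\cite{MSZ} treated positivity in tensor products of free algebras, where one
quantifies over all representations. In our setting the groups may be
torsion-free and the representation is fixed.

\subsection{First tool: a norm which drops}
Like many proofs since Paterson's \cite{Paterson}, ours starts from Post's
correspondence problem. It is known that one cannot decide whether a joint
spectral radius is larger than one \cite{BT}, or whether the
$\ell^1$-distance of two hidden Markov models is larger than a given number
\cite{Kiefer}. In these reductions a solution pushes some quantity
\emph{above} a threshold. Invertibility is an open condition, and we need
the opposite behavior: a norm which equals a known rational number if there
is no solution, and is strictly \emph{smaller} if there is one. Following
\cite{Kiefer}, we compare a sum of absolute values with the corresponding
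signed sum. We arrange that the difference counts the union of two
languages, each of which is easy to count. The solutions form the
intersection, and so they enter with a minus sign.

\subsection{Second tool: linearization in both directions}
The usual linearization trick \cite{Higman} replaces a polynomial by a
linear pencil with matrix coefficients. Since principal actions are given by
scalar polynomials, we also need to go the other way, and to keep exact
control of $\ell^p$-norms while doing so. We then convert a norm into a
spectral radius. The model for this step is the theorem of Haagerup and
Larsen \cite{HL} that $uy$ has spectral radius $\|y\|_2$ if $u$ is a Haar
unitary $*$-free from $y$. Our groups need not contain such a $u$, but
freeness of positive words turns out to be enough. The relation between free
semigroups and spectral radii was studied in \cite{HRV}.

\subsection{Overview and statement of results}
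Section \ref{sec:prelim} fixes the notation. Section \ref{sec:lin} contains
the linearization, and Section \ref{sec:families} constructs the matrices to
which it is applied.

In Section \ref{sec:inv} we obtain the main result, Theorem
\ref{thm:expansive}. There is an absolute constant $D$ such that, whenever
$s,t\in\Gamma$ generate a free semigroup of rank two, expansiveness is
undecidable for the elements
$$ f=c-\sum_{i,j=0}^{D}c_{ij}\,t^ist^j,\qquad c,c_{ij}\in\Z. $$
Theorem \ref{thm:lp} says that invertibility on $\ell^p(\F_2)$ is
undecidable for rational $p\geq1$ with odd numerator, and on
$\ell^p(\F_2\times\F_2)$ for all rational $p\ge1$. Corollary
\ref{cor:radius} is an application to the moment stability of random matrix
products.

In Section \ref{sec:herm} we pass to self-adjoint operators and treat
spectral gaps, norms and the tensor GUE model (Theorems \ref{thm:gap} and
\ref{thm:gue}). Section \ref{sec:final} describes the cases which the method
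does not reach.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and norms}
Throughout, $p=\mu/\nu\geq1$ is a fixed rational number, written in lowest
terms with $\mu,\nu>0$. For a finite alphabet $\Sigma$ we denote by
$\Sigma^*$ the set of all words, by $\Sigma^+$ the set of nonempty words,
and by $|w|$ the length of a word. The algebra
$\Q\langle\Sigma\rangle\otimes\Q\langle\Delta\rangle$ has the basis
$\Sigma^*\times\Delta^*$, and $\|f\|_p$ always means the $\ell^p$-norm of
the coefficients of $f$. We allow $\Delta=\emptyset$, in which case the
second factor is $\Q$.

We call $y\in\Q\langle\Delta\rangle$ \emph{prefix-free} if no word in its
support is a proper prefix of another one. In this case the words $uv$, with
$u$ in the support of $y$ and $v\in\Delta^*$, are pairwise distinct. Hence
\begin{equation}\label{eq:prefix}
\|yy'\|_p=\|y\|_p\,\|y'\|_p\qquad\text{for all }y'\in\Q\langle\Delta\rangle.
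\end{equation}
For power series in $z$, or matrices of such series, $\preceq$ denotes
coefficientwise inequality.

\subsection{Post's correspondence problem}
An \emph{instance} consists of a finite alphabet $I$ and two monoid
morphisms $\alpha,\beta\colon I^*\to\{1,2\}^*$. A \emph{solution} is a word
$u\in I^+$ with $\alpha(u)=\beta(u)$. No algorithm decides whether an
instance has a solution \cite{Post}, and this remains so for $|I|=5$
\cite{Neary}. From now on $I$ is a fixed alphabet with five letters,
different from all other symbols that we use.

\subsection{Haagerup's inequality for positive words}\label{subsec:haagerup}
We need a form of the inequality of Haagerup \cite{Haagerup}; for
$\ell^p(\F_2)$ see \cite{Okayasu}. We include the standard argument, since
it covers all our models at once.

Consider words in the letters $s,t,\bar s,\bar t$. Let $X$ be either the set
of reduced words, with $\bar a=a^{-1}$ (the \emph{group model}), or the set
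of all words (the \emph{Fock model}). For $a\in\{s,t\}$ define two
contractions of $\ell^p(X)$. The operator $l_a$ sends $\delta_x$ to
$\delta_{ax}$ if the word $ax$ belongs to $X$, and to zero otherwise. The
operator $r_a$ sends $\delta_{\bar ax}$ to $\delta_x$ and annihilates the
other basis vectors. Put $\pi(a)=l_a+r_a$. In the group model this is the
left regular representation of $\F_2$. In the Fock model with $p=2$, the
operators $\pi(s),\pi(t)$ are $*$-free standard circular elements
\cite{VDN}.

Write $l_u$ and $r_u$ for the products of these operators along a word $u$.
Since $r_al_b=0$ for all $a,b\in\{s,t\}$, we have
\begin{equation}\label{eq:wick}
\pi(w)=\sum_{w=uv}l_ur_v.
\end{equation}
Let a second pair of letters $s',t'$ act in the same way on the second
coordinate of $X\times X$. We get a representation $\pi$ of
$\Q\langle s,t\rangle\otimes\Q\langle s',t'\rangle$ on $\ell^p(X\times X)$,
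and \eqref{eq:wick} remains true for pairs of words $w,u,v$. If $e$ is the
pair of empty words, then $\pi(w)\delta_e=\delta_w$.

Assume $p\leq2$, so that the conjugate exponent satisfies $p'\geq p$. Let
$u=(u_1,u_2)$ and $v=(v_1,v_2)$ run over the pairs for which the four
lengths $|u_1|,|u_2|,|v_1|,|v_2|$ have prescribed values. Then the ranges of
the $l_u$ have disjoint supports, and $\sum_v\|r_v\xi\|_p^p\le\|\xi\|_p^p$.
H\"older's inequality gives
\begin{align*}
\Big\|\sum_{u,v}f(uv)\,l_ur_v\xi\Big\|_p^p
&\leq\sum_u\Big(\sum_v|f(uv)|\,\|r_v\xi\|_p\Big)^p\\
&\leq\sum_u\big\|(f(uv))_v\big\|_{p'}^p\,\|\xi\|_p^p
\leq\|f\|_p^p\,\|\xi\|_p^p .
\end{align*}
If $f$ has degree at most $d$, we sum over the four lengths and obtain
$$ \|f\|_p\leq\|\pi(f)\|\leq(d+1)^4\|f\|_p. $$
The degree of $f^r$ grows at most linearly in $r$. We get the following
well-known consequence; compare \cite{HRV,Miyagawa}.

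\begin{lemma}\label{lem:radius}
Let $1\leq p\leq2$. In both models the spectral radius of $\pi(f)$ on
$\ell^p(X\times X)$ equals $\lim_r\|f^r\|_p^{1/r}$. For
$f\in\Q\langle s,t\rangle$ the same holds on $\ell^p(X)$.
\end{lemma}

\section{Linearization}\label{sec:lin}

\subsection{Test families}
Consider matrices $M_a\in\M_n(\Q\langle\Delta\rangle)$ indexed by
$a\in\Sigma$. For $w=a_1\cdots a_r$ put $M_w=M_{a_1}\cdots M_{a_r}$, and
define an $n\times n$ matrix $S(z)$ of power series by
$$ S_{jk}(z)=\sum_{w\in\Sigma^+}\big\|M_w[j,k]\big\|_p^p\;z^{|w|}. $$
A \emph{test family} for an instance $(\alpha,\beta)$ consists of such
matrices together with a matrix $S^0(z)$ of rational functions over $\Q$,
regular and vanishing at $z=0$, such that
\begin{itemize}
\item[(T1)] all entries of all $M_w$, $w\in\Sigma^+$, are prefix-free;
\item[(T2)] $S\preceq S^0$, and $S=S^0$ if and only if the instance has no
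solution.
\end{itemize}
Test families will be constructed in Section \ref{sec:families}. In the next
two subsections we assume that one is given.

\subsection{From matrices to a scalar polynomial}
We record the matrix indices in the exponents of a new letter $t$. Put
$N=2^n$ and
$$ Q=\sum_{a\in\Sigma}\sum_{j,k=1}^n
t^{N-2^j}a\,t^{2^k}\otimes M_a[j,k]. $$
For $r\ge1$ the power $Q^r$ is the sum, over all $a_i,j_i,k_i$, of the terms
$$ t^{N-2^{j_1}}a_1\,t^{N+2^{k_1}-2^{j_2}}a_2\cdots a_r\,t^{2^{k_r}}
\otimes M_{a_1}[j_1,k_1]\cdots M_{a_r}[j_r,k_r]. $$
Call a position $i<r$ a \emph{break} if $k_i\neq j_{i+1}$. A nonzero number
$2^k-2^j$ determines both $k$ and $j$. Therefore the word in the first
factor carries exactly the following information: the letters $a_i$, the
indices $j_1$ and $k_r$, the set of breaks, and the pair $(k_i,j_{i+1})$ at
each break. Summation over the remaining indices is matrix multiplication.
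So, if the breaks cut $a_1\cdots a_r$ into nonempty words $w_0,\dots,w_l$,
the coefficient of our word is
$$ M_{w_0}[j^{0},k^{0}]\,M_{w_1}[j^{1},k^{1}]\cdots M_{w_l}[j^{l},k^{l}]
\in\Q\langle\Delta\rangle. $$
Here $j^i,k^i$ are the outer indices of the piece $w_i$, and the only
restriction on them is $k^{i}\neq j^{i+1}$. By (T1) and \eqref{eq:prefix},
the norm of this product is the product of the norms.

Let $\one$ be the column of $n$ ones, and let $J$ be the matrix with zeros
on the diagonal and ones elsewhere. We have shown that
\begin{equation}\label{eq:G}
G(z):=\sum_{r\geq0}\|Q^r\|_p^p\,z^r
=1+\sum_{l\geq0}\one^{T}S(z)\big(JS(z)\big)^l\one .
\end{equation}
Replacing $S$ by $S^0$ on the right gives the rational function
$$ G^0=1+\one^TS^0(1-JS^0)^{-1}\one, $$
which we can compute. Each term in \eqref{eq:G} is monotone in $S$, and the
term $l=0$ is the sum of all entries of $S$. Hence, by (T2), $G\preceq G^0$,
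with equality if and only if the instance has no solution.

\subsection{From a norm to a spectral radius}
From the denominator of $G^0$ we compute a positive integer $K$ such that
$G^0$ has no pole in the closed disc of radius $K^{-\mu}$. Put
$$ Q_1=K^{-\nu}Q,\qquad G_1(z)=G(K^{-\mu}z),\qquad
\kappa=1/G^0(K^{-\mu}). $$
Then $G_1(z)=\sum_r\|Q_1^r\|_p^p\,z^r$ has radius of convergence larger than
one. The number $\kappa$ is positive and rational, and
\begin{equation}\label{eq:kappa}
\kappa\,G_1(1)\leq1,\quad
\text{with equality if and only if there is no solution.}
\end{equation}

Choose positive rationals $c_1,\dots,c_m$ with $\sum_ic_i^p=\kappa$. For
$p=1$ we take $m=1$ and $c_1=\kappa$. Otherwise we write $\kappa=A/B$ with
positive integers $A,B$ and take $m=AB^{\mu-1}$ and $c_i=B^{-\nu}$. Adjoin
new letters $b_1,\dots,b_m$ to the first alphabet and a new letter $b'$ to
the second one. If $\Delta=\emptyset$, we adjoin nothing to the second
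alphabet and put $b'=1$. Define
$$ P=Q_1+\sum_{i=1}^m\sigma_i,\qquad \sigma_i=c_i\,b_i\otimes b'. $$
The power $P^r$ is the sum of all products
$$ Q_1^{r_0}\sigma_{i_1}Q_1^{r_1}\cdots\sigma_{i_l}Q_1^{r_l},
\qquad r_0+\dots+r_l+l=r. $$
Take a monomial in the expansion of such a product and cut both of its
coordinates at the new letters. This recovers $l$, the indices
$i_1,\dots,i_l$, and the monomial taken from each factor $Q_1^{r_j}$. The
number of letters from $\Sigma$ in that monomial is $r_j$. Thus no two terms
of the expansion coincide, and
\begin{equation}\label{eq:Phi}
\Phi(z):=\sum_{r\geq0}\|P^r\|_p^p\,z^r
=G_1(z)\sum_{l\geq0}\big(\kappa zG_1(z)\big)^l .
\end{equation}
By \eqref{eq:kappa}, $\Phi(z)$ is finite for $0\leq z<1$. If there is no
solution, then $\Phi(1)=\infty$. If there is one, then $\kappa zG_1(z)<1$
for some $z>1$, and $\Phi$ is finite there.

It remains to reduce the number of letters. Enumerate
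$\Sigma\cup\{b_1,\dots,b_m\}$ as $a_1,\dots,a_h$; each monomial of $P$
contains exactly one of these letters. Substitute
\begin{equation}\label{eq:code}
t\mapsto t^h,\qquad a_i\mapsto t^{i-1}s\,t^{h-i},
\end{equation}
and replace the letters of the second alphabet by distinct nonempty words of
equal length in $s',t'$. Both substitutions are injective on words, so they
do not change $\Phi$. We keep the name $P$ for the result, and we have
proved the following.

\begin{proposition}\label{prop:P}
From a test family one can compute
$P\in\Q\langle s,t\rangle\otimes\Q\langle s',t'\rangle$, each monomial of
which contains the letter $s$ exactly once, such that the series
$\Phi(z)=\sum_r\|P^r\|_p^p\,z^r$ has the following properties.
\begin{enumerate}
\item If the instance has a solution, the radius of convergence of $\Phi$ is
larger than one.
\item Otherwise $\Phi$ is finite on $[0,1)$ and $\Phi(1)=\infty$.
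\end{enumerate}
If $\Delta=\emptyset$, then $P\in\Q\langle s,t\rangle$.
\end{proposition}

\subsection{From a polynomial to a linear pencil}\label{subsec:higman}
We will also use linearization in its usual direction. Let $P$ be a
non-commutative polynomial over $\Q$ without constant term. Take a base
vertex and attach one directed cycle for each monomial of $P$. Label the
edges of the cycle by the letters of the monomial, and put its coefficient
on the first edge. Subtracting the labeled adjacency matrix from the
identity, we get a linear pencil
$$ L=\begin{bmatrix}1-P_1&-u\\-v&1-T\end{bmatrix},
\qquad P=P_1+u(1-T)^{-1}v. $$
Here $P_1$ is the linear part of $P$, and $T$ is strictly upper triangular,
so that $(1-T)^{-1}$ is a matrix of polynomials. We have
\begin{equation}\label{eq:schur}
L=\begin{bmatrix}1&-u(1-T)^{-1}\\0&1\end{bmatrix}
\begin{bmatrix}1-P&0\\0&1-T\end{bmatrix}
\begin{bmatrix}1&0\\-(1-T)^{-1}v&1\end{bmatrix}.
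\end{equation}
In particular, in any representation $L$ is invertible if and only if $1-P$
is.

\section{Construction of test families}\label{sec:families}

\subsection{Two free factors}
If the second factor is available, the words $\alpha(u)$ and $\beta(u)$ can
simply cancel each other. Let $\Sigma=I\cup\{\triangleright,\triangleleft\}$,
$\Delta=\{1,2,\#\}$ and $n=4$. With the matrix units $E_{jk}$ and $i\in I$,
put
$$ M_\triangleright=E_{12}+E_{13},\quad
M_i=\alpha(i)E_{22}+\beta(i)E_{33},\quad
M_\triangleleft=\#\,(E_{24}-E_{34}). $$
All these matrices have zero first column and zero fourth row. So the only
products which can be nonzero are
\begin{align*}
M_u&=\alpha(u)E_{22}+\beta(u)E_{33}, && u\in I^+,\\
M_{\triangleright u}&=\alpha(u)E_{12}+\beta(u)E_{13}, && u\in I^*,\\
M_{u\triangleleft}&=\alpha(u)\#\,E_{24}-\beta(u)\#\,E_{34}, && u\in I^*,\\
M_{\triangleright u\triangleleft}&=\big(\alpha(u)\#-\beta(u)\#\big)E_{14},
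&& u\in I^*.
\end{align*}
Their entries are prefix-free. The entries $S_{22},S_{33}$ equal
$5z/(1-5z)$, the entries $S_{12},S_{13},S_{24},S_{34}$ equal $z/(1-5z)$, and
$$ S_{14}(z)=\frac{10z^3}{1-5z}
-2\sum_{u\text{ a solution}}z^{|u|+2}. $$
The other entries vanish. We define $S^0$ by omitting the sum over the
solutions. Then (T2) holds, which gives the following.

\begin{proposition}\label{prop:two}
For every rational $p\geq1$, a test family can be computed from the
instance.
\end{proposition}

\subsection{One free factor}\label{subsec:one}
We now assume that $\mu$ is odd and construct a test family with
$\Delta=\emptyset$. Condition (T1) is then automatic. The point which needs
care is that (T2) concerns all entries of the matrices $M_w$, and not only
the entry which detects solutions.

\subsubsection{An affine action}
Let $\Sigma=I\cup\{1,2\}$. Define three morphisms
$\theta_l\colon\Sigma^*\to\{0,1,2\}^*$ as follows. For $i\in I$ put
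$$ \theta_1(i)=\alpha(i),\qquad\theta_2(i)=\beta(i),\qquad\theta_3(i)=0. $$
The digits $1,2$ are erased by $\theta_1$ and $\theta_2$ and are fixed by
$\theta_3$. Let $[v]$ be the integer with ternary expansion $v$, the empty
word having value zero. The formula
$$ (\xi\cdot w)_l=3^{|\theta_l(w)|}\,\xi_l+2\,[\theta_l(w)],\qquad l=1,2,3, $$
defines a right action of $\Sigma^*$ on $\Z^3$ by affine maps. It preserves
the parity of each coordinate. In particular it preserves the set
$$ O=\{\xi\in\Z^3:\ \xi_1,\xi_2\text{ odd},\ \xi_3\text{ even}\}. $$

As in \cite{BlCa}, we use a square to turn an equation into a change of
sign. Put
$$ q(\xi)=(\xi_1-\xi_3)(\xi_2-\xi_3),\qquad g=2q^2-1. $$
On $\Z^3$ we have $g=-1$ where $q=0$, and $g>0$ elsewhere. Since $\mu$ is
odd,
\begin{equation}\label{eq:abs}
|g^\nu|^p=|g|^\mu=g^\mu+2\cdot1_{\{q=0\}}\qquad\text{on }\Z^3.
\end{equation}
The polynomial $q$ has no zero on $O$.

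Let us find its zeros on the orbit of the origin. The word $\theta_1(w)$
does not contain the digit $0$. Hence $[\theta_1(w)]=[\theta_3(w)]$ holds
exactly when $\theta_3(w)$ consists of a block of zeros followed by
$\theta_1(w)$. This means that $w=u\,\alpha(u)$ for some $u\in I^*$. The
same applies to $\theta_2$ and $\beta$. A nonempty word has both forms
exactly when $u$ is a solution. By inclusion--exclusion,
\begin{equation}\label{eq:incl}
\sum_{\substack{w\in\Sigma^+\\ q(0\cdot w)=0}}z^{|w|}
=\frac{Z_\alpha}{1-Z_\alpha}+\frac{Z_\beta}{1-Z_\beta}
-\sum_{u\text{ a solution}}z^{|u|+|\alpha(u)|},
\end{equation}
where $Z_\alpha=\sum_{i\in I}z^{1+|\alpha(i)|}$, and similarly for
$Z_\beta$.

\subsubsection{An interpolation formula}
Let $V$ be the space of polynomials over $\Q$ in three commuting variables,
of degree at most $4\nu$. It contains $g^\nu$ and is invariant under our
affine maps. As $O$ is a product of three infinite sets, the evaluations at
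points of $O$ span the dual of $V$. Choose a basis among them and consider
the dual basis of $V$.

By polarization, every element of $V$ is a rational linear combination of
$4\nu$-th powers of rational affine functions. Moreover, a positive rational
number $A/B$ is the sum of $AB^{4\nu-1}$ copies of $(1/B)^{4\nu}$. We expand
the dual basis in this way and allow points to be repeated. This gives
points $\xi^{1},\dots,\xi^{d}\in O$ and polynomials
$\varphi_k=\pm\eta_k^{4\nu}$, with $\eta_k$ rational affine functions, such
that
\begin{equation}\label{eq:interp}
\varphi(\xi)=\sum_{k=1}^d\varphi_k(\xi)\,\varphi(\xi^{k})
\qquad\text{for all }\varphi\in V,\ \xi\in\Z^3.
\end{equation}
These data depend only on $\nu$, and we fix them once and for all.

\subsubsection{The matrices}
We use the indices $0,\dots,d+1$, so $n=d+2$. Put $\xi^0=0$, $\varphi_0=0$
and $\varphi_{d+1}=g^\nu$. For $a\in\Sigma$ let $M_a$ be the matrix whose
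last row is zero and whose other entries are
$M_a[j,k]=\varphi_k(\xi^j\cdot a)$. Then, for every $w\in\Sigma^+$, the last
row of $M_w$ is zero and
$$ M_w[j,k]=\varphi_k(\xi^j\cdot w)\qquad\text{for }j\leq d. $$
Indeed, suppose this holds for $w$. In the product $M_wM_a$ the intermediate
indices $0$ and $d+1$ contribute nothing. Applying \eqref{eq:interp} to the
polynomial $\xi\mapsto\varphi_k(\xi\cdot a)$, we get
$$ M_{wa}[j,k]=\sum_{l=1}^d\varphi_l(\xi^j\cdot w)\,\varphi_k(\xi^l\cdot a)
=\varphi_k(\xi^j\cdot wa). $$

Define polynomials $\psi_0=0$, $\psi_k=\eta_k^{4\mu}$ for $1\leq k\leq d$,
and $\psi_{d+1}=g^\mu$. By \eqref{eq:abs} and the invariance of $O$,
$$ |M_w[j,k]|^p=\psi_k(\xi^j\cdot w)\qquad\text{for }j\leq d, $$
with one exception: if $(j,k)=(0,d+1)$ and $q(0\cdot w)=0$, then $2$ has to
be added on the right.

The operator $(U\psi)(\xi)=\sum_{a\in\Sigma}\psi(\xi\cdot a)$ acts on the
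finite-dimensional space of polynomials of degree at most $4\mu$. Hence
$$ \sum_{w\in\Sigma^+}\psi_k(\xi^j\cdot w)\,z^{|w|}
=\big(zU(1-zU)^{-1}\psi_k\big)(\xi^j) $$
is a rational function which we can compute. So every entry of $S$ other
than $S_{0,d+1}$ is a known rational function, and $S_{0,d+1}$ is a known
rational function plus twice the series \eqref{eq:incl}. Once more we define
$S^0$ by omitting the sum over the solutions, and (T2) follows.

\begin{proposition}\label{prop:one}
If the numerator of $p$ is odd, a test family with $\Delta=\emptyset$ can be
computed from the instance. It has $|\Sigma|=7$, and its size $n$ depends
only on $p$.
\end{proposition}

\section{Invertibility of convolution operators}\label{sec:inv}

\subsection{Instances without a solution}\label{subsec:critical}
Let $P$ be as in Proposition \ref{prop:P}. Let $\pi$ represent the letters
of $P$ by bounded operators on some $\ell^p$-space, in such a way that the
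vectors $\pi(w)\delta_e$ are distinct standard basis vectors for distinct
monomials $w$. This is the case for the models of Section
\ref{subsec:haagerup}. If $P\in\Q\langle s,t\rangle$, it is also the case
for the regular representation of any group in which $s,t$ generate a free
semigroup of rank two.

Suppose that the instance has no solution, and for $0<z<1$ put
$$ \zeta_z=\sum_{r\geq0}z^r\pi(P^r)\delta_e. $$
The terms have disjoint supports, because every monomial of $P^r$ contains
$s$ exactly $r$ times. Thus $\|\zeta_z\|_p^p=\Phi(z^p)$, which is finite and
tends to infinity as $z\uparrow1$. From $(1-z\pi(P))\zeta_z=\delta_e$ we get
$$ \big\|(1-\pi(P))\zeta_z\big\|_p
\leq1+(1-z)\,\|\pi(P)\|\,\|\zeta_z\|_p. $$
Consequently $1-\pi(P)$ is not bounded below.

\subsection{Expansiveness}
Take $p=1$, and let $P\in\Q\langle s,t\rangle$ be given by Propositions
\ref{prop:one} and \ref{prop:P}. In this case $N=2^n$ is an absolute
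constant and $m=1$, so that $h=8$ in \eqref{eq:code}. Hence every monomial
of $P$ has the form $t^ist^j$ with $i,j\leq D:=8(N+1)$.

Suppose that $s,t\in\Gamma$ generate a free semigroup of rank two. Let $c$
be a common denominator of the coefficients of $P$, and put
$f=c(1-P)\in\Z\Gamma$. If the instance has a solution, then
$\sum_r\|P^r\|_1<\infty$, and $c^{-1}\sum_rP^r$ is an inverse of $f$ in
$\ell^1(\Gamma)$. If it has none, then $f$ is not invertible, by Section
\ref{subsec:critical}. Together with the theorem of Deninger and Schmidt
this proves our main result.

\begin{theorem}\label{thm:expansive}
There is an absolute constant $D$ with the following property. Let $\Gamma$
be a countable group and let $s,t\in\Gamma$ generate a free semigroup of
rank two. Then no algorithm decides, given integers $c$ and $c_{ij}$,
whether
$$ f=c-\sum_{i,j=0}^Dc_{ij}\,t^ist^j $$
is invertible in $\ell^1(\Gamma)$. Equivalently, no algorithm decides
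whether the principal algebraic action defined by $f$ is expansive.
\end{theorem}

A finitely generated group which is elementary amenable or linear is either
virtually nilpotent or contains a free semigroup of rank two
\cite{Rosenblatt,Chou,Tits}. So the theorem applies to every such group
which is not virtually nilpotent. Examples are the non-abelian free groups,
the Baumslag--Solitar group $BS(1,2)$, the lamplighter group, and
$\Z^2\rtimes_A\Z$ for a hyperbolic matrix $A$.

\begin{remark}
There is no computable function of $f$ which bounds $\|f^{-1}\|_1$ for all
invertible $f$ of the above form. Indeed, in our construction
$\|f^{-1}\|_1=c^{-1}\sum_r\|P^r\|_1$ if there is a solution, and the series
diverges otherwise. Given such a bound, we could search in parallel for a
solution and for a partial sum exceeding the bound. This would decide Post's
problem.
\end{remark}

\subsection{Invertibility on $\ell^p$}\label{subsec:lp}
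Let $1\leq p\leq2$, and let $P$ be obtained from either of our test
families. If the instance has a solution, then $\lim_r\|P^r\|_p^{1/r}<1$, so
$\pi(P)$ has spectral radius less than one by Lemma \ref{lem:radius}. With
Section \ref{subsec:critical} we obtain, in the group model and in the Fock
model,
\begin{equation}\label{eq:dichotomy}
1-\pi(P)\ \text{ is }
\begin{cases}
\text{invertible}&\text{if the instance has a solution,}\\
\text{not bounded below}&\text{otherwise.}
\end{cases}
\end{equation}

For $p>2$ we use duality. Left convolution by $f$ on $\ell^{p}(\Gamma)$ is
the transpose of left convolution by $\gamma\mapsto f(\gamma^{-1})$ on
$\ell^{p'}(\Gamma)$, and $p'=\mu/(\mu-\nu)$ has the same numerator as $p$.
After clearing denominators we arrive at the following theorem.

\begin{theorem}\label{thm:lp}
Fix a rational number $p\geq1$. In each of the following cases, no algorithm
decides whether a given $f\in\Z\Gamma$ is invertible as a convolution
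operator on $\ell^p(\Gamma)$:
\begin{enumerate}
\item $\Gamma=\F_2$ and the numerator of $p$ is odd;
\item $\Gamma=\F_2\times\F_2$.
\end{enumerate}
In particular, invertibility in the reduced $C^*$-algebra of
$\F_2\times\F_2$ is undecidable.
\end{theorem}

\begin{remark}
The conclusion passes to every larger group, since convolution by an element
supported in a subgroup splits along the cosets. For example, (2) applies to
$SL_4(\Z)$. Note also that the exponents in (1) are dense in $[1,\infty)$,
so they come arbitrarily close to the decidable case $p=2$.
\end{remark}

\subsection{Moments of random matrix products}
The \emph{$p$-radius} of square matrices $A_1,\dots,A_k$ is
$$ \rho_p=\lim_{r\to\infty}
\Big(k^{-r}\sum_{|w|=r}\|A_w\|^p\Big)^{1/(pr)}. $$
By submultiplicativity, $\rho_p<1$ holds exactly when the $p$-th moment of
the norm of a product of $r$ independent, uniformly chosen factors tends to
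zero. For even integers $p$ the $p$-radius is given by the spectral radius
of $k^{-1}\sum_iA_i^{\otimes p}$. We refer to Jungers and Protasov \cite{JP}
for this formula and for the computation of $\rho_p$ in general.

Let $\mu$ be odd, let $P\in\Q\langle s,t\rangle$ be given by Propositions
\ref{prop:one} and \ref{prop:P}, and let $L=1-A_ss-A_tt$ be its
linearization from Section \ref{subsec:higman}. As a formal series,
$L^{-1}=\sum_wA_w\,w$. Multiplication by a polynomial preserves
$p$-summability of the coefficients. So \eqref{eq:schur} shows that
$\sum_w\|A_w\|^p$ is finite if and only if $\|(1-P)^{-1}\|_p^p=\Phi(1)$ is
finite, that is, if and only if the instance has a solution.

The numbers $\tau_r=\sum_{|w|=r}\|A_w\|^p$ are submultiplicative, so they
are summable exactly when $\lim_r\tau_r^{1/r}<1$. This limit equals
$\rho_p^p$ for the list consisting of $2^\nu A_s$, $2^\nu A_t$ and $2^\mu-2$
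zero matrices.

\begin{corollary}\label{cor:radius}
Fix a rational $p\geq1$ with odd numerator $\mu$. No algorithm decides
whether a given list of $2^\mu$ rational matrices has $p$-radius less than
one. In particular, for $p=1$ this is undecidable for pairs of matrices.
\end{corollary}

\section{Hermitian reduction: spectral gaps and norms}\label{sec:herm}

In this section $p=2$, the polynomial $P$ is given by Propositions
\ref{prop:two} and \ref{prop:P}, and $x=c(1-\pi(P))$, where $c$ is a
positive integer chosen to clear denominators.

\subsection{Self-adjoint operators on a product of two trees}
By the triangle inequality we can compute an integer $R\geq\|x\|^2$. The
operator $y=R-x^*x$ satisfies $0\leq y\leq R$, and $\|y\|=R$ holds exactly
when $x$ is not bounded below. (This relation between norms and
invertibility is also used in \cite{FNT}.) By \eqref{eq:dichotomy},
\begin{equation}\label{eq:norm}
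\|y\|=R\quad\text{if and only if the instance has no solution.}
\end{equation}

To obtain an operator of degree one, we combine linearization with Hermitian
reduction, as is done for Brown measures in \cite{BSS}. Write $P$ as a
polynomial in $s,t,s',t'$, let $L$ be its pencil from Section
\ref{subsec:higman}, and put
$$ H=c\begin{bmatrix}0&\pi(L)\\ \pi(L)^*&0\end{bmatrix}. $$
This operator is self-adjoint, and it is invertible exactly when $\pi(L)$
is. By \eqref{eq:schur} and \eqref{eq:dichotomy}, that happens exactly when
the instance has a solution. In the group model we obtain the following.

\begin{theorem}\label{thm:gap}
Let $\lambda$ be the regular representation of $\F_2\times\F_2$ on $\ell^2$,
and let $g_1,\dots,g_4$ be the standard generators. The following problems
are undecidable.
\begin{enumerate}
\item Given a self-adjoint $y\in\Z[\F_2\times\F_2]$ and an integer $R$, is
$\|\lambda(y)\|=R$?
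\item Given integer matrices $A_0=A_0^T,A_1,\dots,A_4$, does zero belong to
the spectrum of the nearest-neighbor operator
$$ A_0\otimes1+\sum_{i=1}^4
\big(A_i\otimes\lambda(g_i)+A_i^T\otimes\lambda(g_i)^*\big)\,? $$
\end{enumerate}
\end{theorem}

\subsection{The tensor GUE model}
Let $X_1^{(k)},\dots,X_4^{(k)},Y_1^{(k)},\dots,Y_4^{(k)}$ be independent
$k\times k$ GUE matrices, normalized to have limiting spectrum $[-2,2]$. Let
$s_1,\dots,s_4$ be free standard semicircular elements. Belinschi and
Capitaine \cite{BC} proved that, for every polynomial $y$, almost surely
\begin{equation}\label{eq:strong}
\lim_{k\to\infty}\big\|y(X^{(k)}_i\otimes1,\,1\otimes Y^{(k)}_j)\big\|
=\big\|y(s_i\otimes1,\,1\otimes s_j)\big\|_{\min}.
\end{equation}

In the Fock model, the real and imaginary parts of $(1-\mathrm i)\pi(s)$ and
$(1-\mathrm i)\pi(t)$ form a free standard semicircular family. So we may
write
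$$ \pi(s)=\tfrac{1+\mathrm i}{2}(s_1+\mathrm is_2)\otimes1,\qquad
\pi(t)=\tfrac{1+\mathrm i}{2}(s_3+\mathrm is_4)\otimes1, $$
and similarly for $s',t'$ in the second factor. For a suitable $c$, the
operator $y=R-x^*x$ is then a self-adjoint polynomial in the $s_i\otimes1$
and $1\otimes s_j$ with coefficients in $\Z[\mathrm i]$. Its norm on
$\ell^2(X)\otimes\ell^2(X)$ is the minimal tensor norm, and \eqref{eq:norm}
applies.

\begin{theorem}\label{thm:gue}
No algorithm decides, given an integer $R$ and a self-adjoint polynomial $y$
over $\Z[\mathrm i]$ in eight variables, whether the limit
\eqref{eq:strong} equals $R$.
\end{theorem}

\section{Final remarks: the remaining cases}\label{sec:final}

Our construction needs a free semigroup, and so it says nothing about groups
of subexponential growth. In particular, it does not settle
\cite[Problem 5.3]{LS}, which concerns the discrete Heisenberg group.

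For the free group, Theorem \ref{thm:lp} leaves out the rational exponents
$p\neq2$ with even numerator, such as $p=4/3$. For these the correction term
in \eqref{eq:abs} disappears. We do not know whether invertibility on
$\ell^{4/3}(\F_2)$ is decidable.

\end{document}
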